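\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Short cycles and expansion factors]{Short cycles and pseudo-Anosov maps with small normalized expansion factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:S\to S$ be a fully-punctured pseudo-Anosov map with at least two puncture orbits. If $\chi(S)$ is odd, or if there are at least three puncture orbits, we prove the sharp bound
$$\lambda(f)^{|\chi(S)|}\ge(2+\sqrt3)^2\approx13.928,$$
and we find the exact minimum for each value of $\chi(S)$. We also show that only two flows occur below $12.577$, and we improve the lower bound for expansion factors on closed surfaces. The proofs rest on a description of the reciprocal Perron-Frobenius matrices of normalized spectral radius less than $16$.
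\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be an oriented surface of finite type and $f:S\to S$ an orientation-preserving pseudo-Anosov map, with expansion factor $\lambda=\lambda(f)$ and mapping torus $M$. We write $K=|\chi(S)|$ and call
$$L(S,f)=\lambda^K$$
the \emph{normalized expansion factor}. The map is \emph{fully-punctured} if its invariant foliations have no singularities away from the punctures. The orbits of $f$ on the punctures correspond to the cusps of $M$, so there are at most $b_1(M)$ of them.

Hironaka and Tsang \cite{HT} proved that a fully-punctured map with at least two puncture orbits has $L(S,f)\ge\mu^4\approx6.854$, where $\mu$ is the golden ratio, and that $L(S,f)\ge8$ if $K$ is odd. In \cite[Section 8]{HT} they ask for the sharp bound when $K$ is odd, and for the sharp bound when there are three or more puncture orbits. The two questions have the same answer.

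\begin{thm}\label{thm:main}
Let $f:S\to S$ be a fully-punctured pseudo-Anosov map with at least two puncture orbits. If $\chi(S)$ is odd, or if $f$ has at least three puncture orbits, then
$$L(S,f)\ge(2+\sqrt3)^2\approx13.928.$$
In neither case can the constant be increased.
\end{thm}

We now review earlier work, give more precise statements, and describe the method.

\subsection{Background on small expansion factors}

Let $\delta_g$ be the least expansion factor on the closed surface of genus $g$. The golden ratio conjecture predicts that $\delta_g^{2g-2}\to\mu^4$; see \cite{McM00} and \cite{Hir10}. Fully-punctured maps arise from this problem by removing the singularities.

The bounds of \cite{HT} come from a Perron-Frobenius matrix of size $K$ with reciprocal characteristic polynomial. McMullen \cite{McM15} found the least spectral radius of such a matrix for even $K$, and proved $\lambda^K\ge8$ for odd $K$. Tsang \cite{Tsa23} then treated maps with one puncture orbit, and listed all fully-punctured maps with $L(S,f)\le\mu^4$. Lanneau, Liechti and Tsang \cite{LLT} studied orientation-reversing maps.

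The constant $(2+\sqrt3)^2$ comes from the magic manifold, whose fibrations were studied in \cite{KT11} and \cite{KKT13}. They include the braids of Hironaka and Kin \cite{HK06}. Tsang and Zeng \cite{TZ} showed that $(2+\sqrt3)^2$ is the limit of the normalized minimal expansion factors of braids. Their argument is specific to genus zero.

\subsection{Refinement of the main theorem and some consequences}

For $K\ge2$, let $m_K$ be the largest real root of
$$\begin{cases}
t^K-2t^{(K+1)/2}-2t^{(K-1)/2}+1&\text{if $K$ is odd,}\\
t^K-t^{K/2+1}-2t^{K/2}-t^{K/2-1}+1&\text{if $K\ge4$ is even,}\\
t^2-4t+1&\text{if $K=2$.}
\end{cases}$$

\begin{thm}\label{thm:sharp}
Let $f$ be fully-punctured with at least two puncture orbits. If $K$ is odd or $b_1(M)\ge3$, then $\lambda(f)\ge m_K$. For every $K\ge2$, equality holds for some fully-punctured map with three puncture orbits.
\end{thm}

Two maps are \emph{flow equivalent} if a homeomorphism of their mapping tori matches their suspension flows. Let $\nu\approx1.8832$ be the largest root of $t^4-2t^3+t^2-2t+1$.

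\begin{thm}\label{thm:gap}
Let $f$ be fully-punctured with at least two puncture orbits.
\begin{enumerate}
\item If $L(S,f)<\nu^4\approx12.577$, then $f$ is flow equivalent to one of the two maps with $K=2$ and $\lambda=\mu^2$ whose mapping tori are the complements of the links L6a2 and L13n5885. The constant $\nu^4$ is sharp.
\item If $L(S,f)<16$, then $b_1(M)\le3$.
\end{enumerate}
\end{thm}

In particular, every map attaining the bound of \cite{HT} for even $K$ comes from one of the two flows used there. This was also asked in \cite[Section 8]{HT}.

On closed surfaces, \cite{HT} and \cite{Tsa23} give $\delta_g^{2g-2}\ge\mu^{4/3}\approx1.899$. We improve this slightly.

\begin{cor}\label{cor:closed}
For every $g\ge4$ we have $\delta_g^{2g-2}>2$.
\end{cor}

We do not prove the golden ratio conjecture; see Section \ref{sec:questions}.

\subsection{Techniques used in the proof}

Call a square matrix $A$ of size $K$ \emph{reciprocal} if $P(t)=\det(I-tA)$ satisfies $P(t)=\pm t^KP(1/t)$. We call $P$ \emph{palindromic} or \emph{antipalindromic} according to the sign. Our main technical result is the following.

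\begin{thm}\label{thm:matrix}
Let $A$ be an irreducible, nonnegative, reciprocal integer matrix of size $K$, with spectral radius $\lambda>1$. If $\lambda^K<16$, then $P(t)$ has one of the forms
\begin{align*}
\mathrm{(I)}\quad&1-t^i-t^{K/2}-t^{K-i}+t^K,\\
\mathrm{(II)}\quad&1-t^i-t^j-t^{K-j}-t^{K-i}+t^K,\\
\mathrm{(III)}\quad&1-t^i-t^j+t^{i+j}-t^{K/2}+t^{K-i-j}-t^{K-j}-t^{K-i}+t^K,
\end{align*}
where $0<i,j\le K/2$ are integers, and $i+j\le K/2$ in \textup{(III)}. In types \textup{(I)} and \textup{(III)}, $K$ is even. In type \textup{(II)}, $\lambda^K\ge(2+\sqrt3)^2$. In type \textup{(III)}, $\lambda^K\ge\nu^4$.
\end{thm}

As a by-product, $m_K$ is the least spectral radius of a reciprocal Perron-Frobenius matrix of odd size $K\ge3$. This settles the case left open in \cite{McM15}.

We work with McMullen's clique polynomials, but we do not enumerate the graphs of growth less than $16$. A reciprocal polynomial is determined by its terms of degree at most $K/2$, so only \emph{short} cycles enter the equation $P(1/\lambda)=0$. Long cycles serve only to connect the short ones, and a few forbidden configurations suffice to control them. Constraining a reciprocal polynomial through short periodic orbits goes back to Lanneau and Thiffeault \cite{LT11}, and short cycles are also central in \cite{TZ}.

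\subsection{Organization of paper}
Section \ref{sec:background} collects the tools. Section \ref{sec:triples} studies triples of disjoint cycles. Sections \ref{sec:anti} and \ref{sec:pal} prove Theorem \ref{thm:matrix}. The lower bounds are deduced in Section \ref{sec:proof}, and examples are given in Section \ref{sec:sharp}. Section \ref{sec:closed} treats closed surfaces, and Section \ref{sec:questions} lists what remains open.

\section{Background}\label{sec:background}

\subsection{Pseudo-Anosov maps}

We use two earlier results.

\begin{thm}[{\cite[Sections 3 and 6]{HT}}]\label{thm:HT}
Let $f$ be fully-punctured, and split its punctures into two nonempty invariant sets $\mathcal X_I$ and $\mathcal X_O$. Then $S$ has an invariant train track, which is a spine of $S$, consisting of $K$ real edges and one infinitesimal polygon around each point of $\mathcal X_I$. The real edges correspond to the rectangles of a Markov partition. Their transition matrix $A$ is Perron-Frobenius and reciprocal, with spectral radius $\lambda(f)$.
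\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{Tsa23}}]\label{thm:Tsang}
A fully-punctured map with $L(S,f)\le4$ is defined on the once-punctured torus. The fully-punctured maps with $L(S,f)=\mu^4$ and $b_1(M)=2$ are the two maps named in Theorem \ref{thm:gap}.
\end{thm}

The proof of Theorem \ref{thm:Tsang} is computer-assisted. We use it only in Theorem \ref{thm:gap}(1) and in Section \ref{sec:closed}.

\subsection{Cycles in digraphs}\label{sec:cycles}

Let $A$ be an irreducible nonnegative integer matrix of size $K$, with spectral radius $\lambda>1$, and let $\Gamma$ be its digraph. A \emph{cycle} is an embedded directed cycle of $\Gamma$. Two cycles \emph{meet} if they share a vertex. The \emph{intersection graph} has the cycles as vertices, with an edge between any two that meet. It is connected, because $\Gamma$ is strongly connected.

A \emph{family} is a set $C$ of pairwise disjoint cycles, possibly empty. Families of two or three cycles are \emph{pairs} or \emph{triples}. We write $\#C$ for the number of cycles, $|C|$ for their total length, and $x_C=\lambda^{-|C|}$ for the \emph{weight}. Expanding the determinant gives
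\begin{equation}\label{eq:clique}
P(t)=\det(I-tA)=\sum_C(-1)^{\#C}t^{|C|}.
\end{equation}
For a set $H$ of cycles, let $Q_H(t)$ be the same sum over the families contained in $H$, and put $Q_H=Q_H(1/\lambda)$. Let $H(z)$ be the set of cycles in $H$ that are disjoint from a cycle $z$. Finally, put
$$E=\lambda^{-K},\qquad r=\sqrt E.$$

\begin{lemma}\label{lem:rules}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item Every family has $x_C\ge E$.
\item $Q_H\ge0$, with strict inequality if $H$ omits some cycle. The value of $Q_H$ does not decrease if we remove cycles, lower weights, or treat cycles that meet as disjoint.
\item If $z_1,\dots,z_m\notin H$ meet pairwise, then $Q_H\ge\sum_ix_{z_i}Q_{H(z_i)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that $|C|\le K$. By \cite{CF69} (see also \cite{McM15}), $1/Q_H(t)$ is the generating series of the monoid generated by $H$ in which disjoint cycles commute. For the set of all cycles this series is $1/P(t)$, which converges for $0<t<1/\lambda$. Each operation in (b) decreases the series. Letting $t\to1/\lambda$ gives (b), apart from strictness. In (c), the difference of the two sides is $Q_{H\cup\{z_1,\dots,z_m\}}\ge0$.

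For strictness, let $H$ be minimal with $Q_H=0$. If $H$ omits a cycle, then some $z\notin H$ meets a member of $H$. Then (c) gives $Q_{H(z)}=0$, contrary to minimality.
\end{proof}

We use Lemma \ref{lem:rules} constantly, and usually without mention. From here through Section \ref{sec:pal} we assume $\lambda^K<16$, that is,
$$E>\tfrac1{16},\qquad r>\tfrac14.$$
A cycle or family is \emph{short} if its length is at most $K/2$, or equivalently if its weight is at least $r$. It is \emph{central} if equality holds, and \emph{long} if it is not short. Two long cycles always meet. Two distinct cycles $a,b$ with $x_ax_b\ge r$ have $x_a+x_b>1$, so they are disjoint and form a short pair.

\section{Triples of disjoint cycles}\label{sec:triples}

Reciprocity plays no role in this section.

\subsection{Forbidden configurations}

A \emph{net} consists of three cycles $z_1,z_2,z_3$ that meet pairwise, and a triple $\{p_1,p_2,p_3\}$ such that $p_i$ meets $z_j$ exactly when $i=j$.

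\begin{lemma}\label{lem:forbidden}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item The intersection graph has no induced path with five vertices.
\item There is no net.
\item If $z$ meets every member of a triple $T$, then $z$ is long, and $z$ meets every cycle that meets a member of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the path be $p,z,q,z',w$. Put $\alpha=x_z/(1-x_p)$ and $\beta=x_{z'}/(1-x_w)$, both in $(0,1)$. Nonnegativity of $Q$ for these five cycles says that $x_q\le(1-\alpha)(1-\beta)$. Hence
$$E^2\le(x_px_qx_w)(x_zx_{z'})\le x_p(1-x_p)\,x_w(1-x_w)\,\alpha(1-\alpha)\,\beta(1-\beta)\le\tfrac1{256},$$
a contradiction.

(b) We have $\sum_ix_{z_i}/(1-x_{p_i})\le1$, and $x_{z_i}x_{p_j}x_{p_k}\ge E$ for distinct $i,j,k$. Since $x^2(1-x)\le4/27$, the AM-GM inequality gives $1\ge81E/4$, which is false.

(c) Write $T=\{p,q,w\}$. Then $Ex_z\le\prod_{u\in T}x_u(1-x_u)\le1/64$, so $x_z<1/4$. Suppose that a cycle $d$ meets $w$ and misses $z$. Then
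$$x_z(1-x_d)\le(1-x_p)(1-x_q)(1-x_w-x_d).$$
Consequently
$$E^2\le(x_px_qx_w)(x_zx_d)\le\frac{x_d}{16}\cdot\frac{x_w(1-x_d-x_w)}{1-x_d}\le\frac{x_d(1-x_d)}{64}\le\frac1{256},$$
again a contradiction.
\end{proof}

A \emph{bull} on a triple $T$ is a labelling $T=\{p,q,w\}$ together with two cycles $z,z'$ that meet each other, such that $z$ meets $p$ and $q$ but not $w$, and $z'$ meets $q$ and $w$ but not $p$.

\begin{lemma}\label{lem:dichotomy}
For every triple $T$, either some cycle meets all members of $T$, or there is a bull on $T$.
\end{lemma}

\begin{proof}
Let $J$ be a minimal connected induced subgraph of the intersection graph that contains $T$. Each vertex of $J$ outside $T$ separates $T$, so each block of $J$ has at most three vertices. Thus $J$ is a tree with its leaves in $T$, or a triangle with a possibly trivial path from each corner to a member of $T$.

If $J$ is a path, it has at least five vertices, which Lemma \ref{lem:forbidden}(a) forbids. If $J$ is a tree with a vertex $z$ of degree three, then the neighbours of $z$ are leaves by Lemma \ref{lem:forbidden}(c), so they form $T$. In the triangle case at most one of the three paths is trivial, and by Lemma \ref{lem:forbidden}(a) any two have total length at most $2$. So $J$ is a net or a bull, and nets are excluded.
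\end{proof}

\begin{lemma}\label{lem:four}
There is no family of four cycles.
\end{lemma}

\begin{proof}
Let $U$ be such a family, let $v$ be a member of least weight, and put $T=U\setminus\{v\}$.

Suppose some $z$ meets all of $T$. If $z$ also meets $v$, then $E^2\le\prod_Ux_u(1-x_u)\le1/256$. If not, then $E/x_v$ is at most both $\prod_T(1-x_u)$ and $\prod_Tx_u$. For $x_v\le1/2$ this gives $E\le x_v/8\le1/16$. For $x_v\ge1/2$ it gives $E\le x_v(1-x_v)^3\le1/16$. Each of these is a contradiction.

So there is a bull on $T$. For $u\in U$, put $\alpha_u=1-x_u$ if $z$ meets $u$, and $\alpha_u=x_u$ otherwise. Define $\alpha'_u$ in the same way from $z'$. Lemma \ref{lem:rules}(a) and (c) give $1\ge E/\prod\alpha_u+E/\prod\alpha_u'$, so
$$4E^2\le\prod_U\alpha_u\alpha_u'.$$
If $z$ or $z'$ meets $v$, then $4E^3\le\prod_Ux_u\alpha_u\alpha'_u\le(4/27)^4$. Otherwise $4E^2\le x_v^2(1-x_q)^2/16\le1/256$, since $x_v\le x_q$. Both contradict $E>1/16$.
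\end{proof}

A \emph{hub} is a cycle that meets every cycle. By Lemmas \ref{lem:forbidden}(c) and \ref{lem:four}, a cycle that meets all members of a triple is a hub. If a hub $h$ exists, then
\begin{equation}\label{eq:hub}
Q_H\ge x_h\ge E\qquad\text{whenever }h\notin H.
\end{equation}

\subsection{Digraphs without a hub}

If there is no hub, every triple carries a bull. The next lemma then takes the place of \eqref{eq:hub}.

\begin{lemma}\label{lem:bull}
Suppose there is no hub, and let $z,z'$ form a bull on $T=\{p,q,w\}$. For $u\in T$, let $B_u$ consist of $u$ and the short cycles that meet $u$. Put $B=B_p\cup B_q\cup B_w$.
\begin{enumerate}[label=(\alph*)]
\item The sets $B_u$ are disjoint, and $B$ contains every short cycle. Two cycles of $B$ meet exactly when they lie in the same $B_u$.
\item The cycles $z,z'$ are long, $B(z)=B_w$ and $B(z')=B_p$.
\item Let $\sigma_u$ be the total weight of $B_u$, let $\tau_u$ be its least weight, and put $\kappa_u=\tau_u(1-\sigma_u)$. Then
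\begin{equation}\label{eq:bull}
1-\sigma_q\ge\frac E{\tau_w(1-\sigma_p)}+\frac E{\tau_p(1-\sigma_w)}\ge\frac{2E}{\sqrt{\kappa_p\kappa_w}}>\frac12\sqrt{\#B_p\,\#B_w}.
\end{equation}
\item If each member of $T$ lies in a short pair contained in $T$, then there is no short cycle outside $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $1-x_q\ge x_z/(1-x_p)+x_{z'}/(1-x_w)$, together with $x_{z'}\ge E/x_p$ and $x_q\ge E/(x_px_w)$. If $z$ were short, we would get
$$1\ge\frac r{1-x_p}+\frac E{x_p}\Big(\frac1{1-x_w}+\frac1{x_w}\Big)\ge\frac r{1-x_p}+\frac{4r^2}{x_p}\ge(\sqrt r+2r)^2>1.$$
By symmetry, both $z$ and $z'$ are long. This holds for every bull.

(a) Suppose a short cycle $d$ meets two members of $T$. It is not a hub, so it misses the third member $u$. One of $z,z'$ meets $u$ and exactly one other member of $T$. Together with $d$ and $T$, it forms an induced path with five vertices, or a bull in which $d$ is short. Both are impossible. With Lemma \ref{lem:four}, we conclude that for any triple, every short cycle outside it meets exactly one of its members.

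Two disjoint cycles in the same $B_u$ would form a family of four with $T\setminus\{u\}$. If $d\in B_u$, then replacing $u$ by $d$ gives another triple. Applying the previous paragraph to that triple shows that $d$ misses the other two sets.

(b) If $d\in B_w$, then $\{p,q,d\}$ is a triple, so $z$ misses $d$. Likewise $z'$ misses all of $B_p$. If $z$ missed some $d\in B_p$, then $d,p,z,z',w$ would be an induced path. Suppose $z$ misses some $d\in B_q$. Then $\{z,d,w\}$ is a triple, so $z'$ misses $d$, and $z,z',q$ form a net with $p,w,d$. Hence $B(z)=B_w$, and symmetrically $B(z')=B_p$.

(c) By (a) and (b),
$$(1-\sigma_p)(1-\sigma_q)(1-\sigma_w)\ge x_z(1-\sigma_w)+x_{z'}(1-\sigma_p),$$
where $x_z\ge E/\tau_w$ and $x_{z'}\ge E/\tau_p$. The other two inequalities follow from AM-GM and from $\kappa_u\le1/(4\,\#B_u)$.

(d) Suppose there is a short cycle outside $T$. Since $q$ is short and $\sigma_q<1/2$, we have $B_q=\{q\}$. So we may assume $\#B_p\ge2$. Then $x_p<3/4$, $\kappa_p\le1/8$, and $1/4<x_q<1-1/\sqrt2$. Now \eqref{eq:bull} gives $x_w(1-x_w)\ge\kappa_w>2/9$, so $x_w<2/3$. Thus $x_px_q$ and $x_wx_q$ are both less than $1/4$, and $q$ lies in no short pair in $T$.
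\end{proof}

\section{The antipalindromic case}\label{sec:anti}

\begin{prop}\label{prop:anti}
If $1<\lambda^K<16$, then $P$ is not antipalindromic.
\end{prop}

Assume that $P(t)=-t^KP(1/t)$, so that $P(1)=0$. We derive a contradiction, first without a hub and then with one.

\subsection{Case 1: There is no hub}

The coefficient of $t^K$ is $-1$, so some family of odd cardinality has length $K$. A single cycle of length $K$ would be a hub. By Lemma \ref{lem:four}, the family is a triple $T=\{p,q,w\}$. Choose a bull on it, and use the notation of Lemma \ref{lem:bull}. The cycles outside $B$ are long, so they meet pairwise. Therefore
\begin{equation}\label{eq:expand}
P(t)=Q_B(t)-\sum_{v\notin B}t^{|v|}Q_{B(v)}(t).
\end{equation}
Each $B(v)$ is nonempty, as $v$ is not a hub.

By \eqref{eq:bull}, $\#B_p\,\#B_w\le3$. If this product exceeds $1$, then $\sigma_q<1-1/\sqrt2<r+E$, so $\#B_q=1$. Hence at most one $B_u$ has more than one element. It follows that $Q_B(1)=0$, and that $Q_{B(v)}(1)\le0$ for all $v\notin B$. Since $P(1)=0$, all these values vanish. Taking $v=z$ and $v=z'$ shows that $B_w=\{w\}$ and $B_p=\{p\}$.

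The polynomial $Q_T(t)=(1-t^{|p|})(1-t^{|q|})(1-t^{|w|})$ is also antipalindromic of degree $K$. If $B=T$, then $P$ and $Q_T$ agree up to degree $K/2$, so they are equal. This is impossible because $P(1/\lambda)=0$. Since $\sigma_q<1/2$, we conclude that $B_q=\{q,d\}$, with $d$ short and $q$ long.

We compute $P'(1)$ in two ways. Each $v\notin B$ meets $q$, so $B(v)$ is contained in the triple $\{p,w,d\}$. In \eqref{eq:expand}, only the terms with $\#B(v)=1$ contribute to $P'(1)$, and each contributes the length of the cycle in $B(v)$. The terms $v=z,z'$ give $P'(1)\ge|p|+|w|$.

On the other hand, $Q_T'(1)=0$. The difference $P-Q_T$ is antipalindromic, and agrees with $-t^{|d|}(1-t^{|p|})(1-t^{|w|})$ up to degree $K/2$. Writing $m=K-2|d|\ge0$ and $y_+=\max(y,0)$, we get
$$P'(1)=m-(m-2|p|)_+-(m-2|w|)_++(m-2|p|-2|w|)_+\le m.$$
Thus $2|d|\le|q|$. With $s=\sqrt{x_q}$, this reads $x_d\ge s$.

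Since $x_px_qx_w=E$, we have $\sqrt{x_px_w}=r/s$, and in particular $s>r$. The first inequality of \eqref{eq:bull} now gives
$$1-s^2-s\ge s^2\Big(\frac{x_p}{1-x_p}+\frac{x_w}{1-x_w}\Big)\ge\frac{2s^2r}{s-r}>\frac{2s^2}{4s-1}.$$
Writing $s=1/4+y$ with $y>0$, we obtain
$$1>\frac9{16}+2y+\frac1{32y}\ge\frac9{16}+\frac12,$$
a contradiction.

\subsection{Case 2: There is a hub}

Let $h$ be a hub. Let $G$ be the complement of the intersection graph, so that the cliques of $G$ are the families.

\emph{Step 1: $G$ has an induced $4$-gon, and no longer induced polygon.}
By \eqref{eq:clique}, the clique complex of $G$ has Euler characteristic $1-P(1)=1$. It is disconnected, because $h$ is isolated. The clique complex of a chordal graph has contractible components, so $G$ is not chordal. Thus it has an induced $m$-gon for some $m\ge4$.

Suppose $m\ge5$, and choose $t<1/\lambda$ with $\rho=t^{K/2}>1/4$. The generating series for these $m$ cycles and $h$ converges with weights $t^{|c|}$. By H\"older's inequality, it still converges when the $m$ weights are replaced by their geometric mean. This mean is at least $\rho$, since adjacent weights have product at least $\rho^2$. Also $t^{|h|}\ge\rho^2$. Hence
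$$0<1-m\rho+m\rho^2-\rho^2=(1-\rho)(1-(m-1)\rho),$$
which is false.

So there are cycles $a_1,a_2,b_1,b_2$ such that $a_1$ meets $a_2$, $b_1$ meets $b_2$, and each $a_i$ misses each $b_j$. Put $\alpha=\min x_{a_i}$ and $\beta=\min x_{b_j}$, so that $\alpha\beta\ge E$. Every hub has weight at most $(1-2\alpha)(1-2\beta)\le(1-2r)^2<1/4$, so every hub is long.

\emph{Step 2: There is no triple.}
Suppose first that a fifth cycle $w$ misses some $a_i$ and some $b_j$, say $a_1$ and $b_1$. There are three possibilities.
\begin{itemize}
\item If $w$ meets both $a_2$ and $b_2$, then $a_1,a_2,w,b_2,b_1$ is an induced path in the intersection graph, which is forbidden.
\item If $w$ meets neither, then $E\le(1-2\alpha)(1-2\beta)(1-x_w)$ by \eqref{eq:hub}, and $E\le\alpha\beta x_w$. Multiplying gives $E^2\le1/256$.
\item If $w$ meets just one, say $b_2$, put $s^2=E/\alpha$. Both $x_{b_1}x_w$ and $x_{b_2}$ are at least $s^2$. So \eqref{eq:hub} gives $E\le(1-2\alpha)\big((1-s)^2-s^2\big)$, with both factors positive. Thus $s<1/2$ and
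$$\frac1E\ge\frac2{s^2}+\frac1{1-2s}\ge\frac{35}2-\frac{25}2\Big(s-\frac25\Big)>16.$$
The middle inequality compares a convex function with its tangent at $s=2/5$.
\end{itemize}
All three are impossible. So every other cycle meets both $a_i$ or both $b_j$.

Now suppose there is a triple. If it contains some $b_j$, then its other two members are among those other cycles and meet both $a_i$. The same holds with the roles exchanged. If it contains none of the four cycles, the pigeonhole principle applies. So we may assume that a pair $\{w,w'\}$ consists of cycles that meet both $a_i$. Since $x_wx_{w'}\ge r^2$, \eqref{eq:hub} gives
$$E\le\big((1-r)^2-2\alpha\big)(1-2\beta)\le\big(1-r-2\sqrt{\alpha\beta}\big)^2\le(1-3r)^2.$$
Both factors of the product are positive, so $0<1-3r<1/4$. This contradicts $E>1/16$.

\emph{Step 3: The equation $P(1/\lambda)=0$ cannot hold.}
By Steps 1 and 2, $G$ is bipartite. So the cycles fall into two classes, in each of which they meet pairwise. Let $\sigma$ and $\sigma'$ be the total weights of the short cycles in the two classes. Then $(1-\sigma)(1-\sigma')\ge E$ by \eqref{eq:hub}, so $\sigma+\sigma'\le2-2r$.

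Put $\psi(x)=x-E/x$, which is nonnegative exactly for $x\ge r$. As $P$ is antipalindromic, $P(1/\lambda)=0$ becomes
\begin{equation}\label{eq:anti}
\sum_{\text{short cycles }c}\psi(x_c)=1-E+\sum_{\text{short pairs }C}\psi(x_C)\ge1-E.
\end{equation}
Let $N$ be the number of short cycles. Since $\psi(x)<1-E$ for $x<1$, we have $N\ge2$. For two short cycles $a,b$,
$$1-E-\psi(x_a)-\psi(x_b)+\psi(x_ax_b)=(1-x_a)(1-x_b)\Big(1-\frac E{x_ax_b}\Big)\ge0,$$
and the inequality is strict if $x_ax_b\ge r$. If $x_ax_b<r$, then $\psi(x_ax_b)<0$. Either way, \eqref{eq:anti} excludes $N=2$.

By the Cauchy-Schwarz inequality, the left side of \eqref{eq:anti} is at most
$$\sigma+\sigma'-\frac{N^2E}{\sigma+\sigma'}.$$
If $N\ge4$, this is at most $2(1-r)-8r^2/(1-r)$, which is less than $1-E$ because $(1-r)^3<8r^2$. If $N=3$ and the three cycles lie in one class, it is less than $1-9E$.

So one class contains a single short cycle $a$, and the other contains two short cycles, of total weight $\sigma$. We may assume that $a_1,a_2$ lie in the class of $a$. One of them, $z$, is long. Hence $b_1,b_2$ are the two short cycles of the other class, and $x_z\ge2E/\sigma$. From $(1-x_a-x_z)(1-\sigma)\ge E$ we get
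$$x_a\le1-E\Big(\frac2\sigma+\frac1{1-\sigma}\Big)<1-\frac{(1+\sqrt2)^2}{16}<\frac23.$$
Equation \eqref{eq:anti} gives $x_a+\sigma-E/x_a-4E/\sigma\ge1-E$. Substituting the first bound on $x_a$ and dividing by $E$, we find
$$16\sigma+1>\frac6\sigma+\frac1{1-\sigma}+\frac1{x_a}>\frac6\sigma+\frac1{1-\sigma}+\frac32.$$
The right side is convex in $\sigma$, and its tangent at $\sigma=4/5$ is $(125\sigma+12)/8$. This exceeds $16\sigma+1$ on $(0,1)$, a contradiction. Proposition \ref{prop:anti} is proved. \qed

\section{The palindromic case}\label{sec:pal}

We now complete the proof of Theorem \ref{thm:matrix}. We record the short families as well, since they are needed in Section \ref{sec:proof}.

\begin{prop}\label{prop:pal}
Suppose $P$ is palindromic and $1<\lambda^K<16$. Let $N$ be the number of short cycles, counting those that are not central twice. Then one of the following holds.
\begin{enumerate}[label=\textup{(\Roman*)}]
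\item There is no short pair, and $N=3$.
\item There is no short pair, $N=4$, and $\lambda^K\ge(2+\sqrt3)^2$.
\item There is exactly one short pair $\{a,b\}$, and $\lambda^K\ge\nu^4$. Either this pair is central and there is no other short cycle, or it is not central and there is exactly one other short cycle, which is central.
\end{enumerate}
\end{prop}

Reading off the terms of degree at most $K/2$ from \eqref{eq:clique} gives the three polynomials of Theorem \ref{thm:matrix}. Types (I) and (III) contain a central family, so $K$ is even. Thus Propositions \ref{prop:anti} and \ref{prop:pal} imply that theorem.

\begin{proof}
For a family $C$, put $\varphi(C)=x_C/r+r/x_C$. This equals $2$ if $C$ is central, and exceeds $2$ otherwise. Write $Y=\varphi(\varnothing)=r+1/r<17/4$. Dividing $P(1/\lambda)=0$ by $r$ gives
\begin{equation}\label{eq:pal}
F:=\sum_{C\text{ short, not central}}(-1)^{\#C}\varphi(C)+\sum_{C\text{ central}}(-1)^{\#C}=0.
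\end{equation}

\emph{Step 1: There are no three cycles of which any two form a short pair.}
Suppose $T$ is such a triple. We claim that there is no other short cycle $d$. If there is no hub, this is Lemma \ref{lem:bull}(d). If there is a hub, then it is long by Lemma \ref{lem:forbidden}(c). Write $T=\{u,v,v'\}$, where $d$ meets $u$. Then $E\le(1-x_v)(1-x_{v'})(1-x_u-r)$ by \eqref{eq:hub}, and $x_vx_{v'}\ge E/x_u^2$. Multiplying,
$$E^2\le\tfrac1{16}x_u^2\big(\tfrac34-x_u\big)\le\tfrac1{256}.$$
This proves the claim.

Now
$$F_T:=\sum_{C\subset T}(-1)^{\#C}\varphi(C)=\Big(\frac1r-\frac r{x_T}\Big)\prod_{u\in T}(1-x_u)\ge0,$$
with strict inequality if $T$ is short. If $T$ is short, then no pair in $T$ is central, and $F\ge F_T>0$. If $T$ is long and contains $n$ central pairs, then $F=F_T+\varphi(T)-n$, which is positive for $n\le2$. If $n=3$, all three cycles have length $K/4$. Then $F=Z^2-3Z+1$ with $Z=r^{1/2}+r^{-1/2}\in(2,5/2)$, so $F<0$. In each case \eqref{eq:pal} fails.

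\emph{Step 2: The case with no short pair.}
Here \eqref{eq:pal} says that $Y$ is a sum over the short cycles, in which a central cycle contributes $1$ and any other contributes a number in $(2,Y)$. Since $2<Y<17/4$, we get $N\in\{3,4\}$. If $N=4$, then $Y\ge4$, that is, $\lambda^K\ge(2+\sqrt3)^2$.

\emph{Step 3: The case with a short pair.}
Let $a$ be a cycle of greatest weight. By Step 1, every short pair contains $a$, and there is no short triple. Let the short pairs be $\{a,b_i\}$ for $1\le i\le j$. Put $y_i=x_{b_i}$ and $E'=E/x_a$. Let $F_0$ be the sum of $(-1)^{\#C}\varphi(C)$ over the families $\varnothing$, $\{a\}$, $\{b_i\}$ and $\{a,b_i\}$. Then
$$F_0=\frac{1-x_a}r\Big(1-\sum_iy_i+E'\Big(\sum_i\frac1{y_i}-1\Big)\Big).$$

We claim that $F_0>0$. This is clear if $\sum y_i\le1$. If $j=2$, the last factor equals
$$(1-y_1)(1-y_2)\Big(1-\frac{E'}{y_1y_2}\Big)+\Big(\frac{E'}{y_1y_2}-y_1y_2\Big),$$
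which is positive because $E'\le y_1y_2<r\le\sqrt{E'}$.

It remains to exclude the case $j\ge3$ with $\sum y_i>1$. In that case two of the $b_i$ are disjoint, say $b_1$ and $b_2$. Lemma \ref{lem:bull}(d), applied to $\{a,b_1,b_2\}$, shows that there is a hub. By Lemma \ref{lem:four}, $b_3$ meets $b_1$ or $b_2$. With $y=\min y_i$ we have $x_a>1/(4y)$, so \eqref{eq:hub} gives $1/4<y<1/2$ and
$$E\le\Big(1-\frac1{4y}\Big)(1-y)(1-2y)=\frac{1-y}4\Big(6-8y-\frac1y\Big).$$
For $y\le3/10$, the first expression is at most $\frac16\cdot\frac34\cdot\frac12=\frac1{16}$. For $y\ge3/10$, the second is at most $\frac7{40}(6-4\sqrt2)<\frac1{16}$. This proves the claim.

Next we bound $F_0$ from above. The difference $\varphi(b_i)-\varphi(\{a,b_i\})$ is smallest when the pair is central, so it is at least $x_a+1/x_a-2$. By AM-GM,
$$F_0\le Y+2j-\Big(j+\frac1r\Big)x_a-\frac{j+r}{x_a}\le Y+2j-2\sqrt{j^2+jY+1}.$$
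For $j\ge2$ we may discard all but two of the differences, which gives
$$F_0\le Y+4-2\sqrt{2Y+5}<1.$$
For $j=1$ we get $F_0\le Y+2-2\sqrt{Y+2}<5/4$.

By \eqref{eq:pal}, $F_0$ is a sum with a term $1$ for each central pair, a term $1$ for each central cycle, and a term greater than $2$ for each remaining short cycle other than $a$ and the $b_i$. Since $0<F_0<5/4$, the sum has a single term, and $F_0=1$. Hence $j=1$, and the short cycles are as described in (III). Finally, $Y+2-2\sqrt{Y+2}\ge1$ means that
$$\lambda^{K/4}+\lambda^{-K/4}\ge1+\sqrt2=\nu+\nu^{-1},$$
so $\lambda^K\ge\nu^4$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $f$ be fully-punctured with at least two puncture orbits. Let $A$ be given by Theorem \ref{thm:HT}, with digraph $\Gamma$ and polynomial $P$. If $L(S,f)<16$, the \emph{type} of $f$ is its type in Proposition \ref{prop:pal}.

\subsection{The first Betti number}

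Let $\mathcal H=H_1(M;\mathbb Z)/\text{torsion}$, written multiplicatively, and let $\xi:\mathcal H\to\mathbb Z$ be the class of the fibration. Lifting the Markov partition to the cover with deck group $\mathcal H$ labels each edge of $\Gamma$ by an element of $\xi$-degree $1$. This gives a matrix $\tilde A$ over $\mathbb Z[\mathcal H]$, and we put
$$\Theta=\det(I-\tilde A)=\sum_C(-1)^{\#C}[C].$$

Up to a unit, $\Theta$ is the Teichm\"uller polynomial of the fibered face containing $\xi$. Indeed, McMullen's determinant formula \cite[Section 3]{McM00} expresses that polynomial as the characteristic polynomial of the lifted action on edges, divided by that on vertices. The infinitesimal edges are in equivariant bijection with the vertices, so only the real edges remain. In particular, $P$ is the specialization of $\Theta$ at $\xi$, and does not depend on the choice of $\mathcal X_I$.

We need two more facts from \cite[Sections 4 and 6]{McM00}. First, $\Theta$ is symmetric: up to sign, it is invariant under $g\mapsto e/g$ for some $e\in\mathcal H$. Second, the open fibered cone is a cone of the normal fan of the Newton polytope of $\Theta$. Here this means that it consists of the classes that are positive on every nontrivial element of the support of $\Theta$.

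\begin{lemma}\label{lem:generate}
The series $-\log\Theta$ has nonnegative coefficients, and the support of $\Theta$ generates $\mathcal H$.
\end{lemma}

\begin{proof}
We have $-\log\Theta=\sum_{n\ge1}\operatorname{tr}(\tilde A^n)/n$. This has nonnegative coefficients, and its support is the set of classes of closed walks in $\Gamma$. So all these classes lie in the subgroup generated by the support of $\Theta$. If this subgroup were proper, some surjection $\mathcal H\to\mathbb Z/p$ with $p$ prime would kill it. The corresponding cover of $\Gamma$ would then be disconnected. But that cover encodes the suspension flow on a connected finite cover of $M$, and this flow has a dense orbit.
\end{proof}

\begin{prop}\label{prop:betti}
Suppose $L(S,f)<16$. Then $b_1(M)=2$ in types \textup{(I)} and \textup{(III)}, and $b_1(M)\le3$ in type \textup{(II)}. In type \textup{(I)}, $f$ is flow equivalent to one of the two maps of Theorem \ref{thm:gap}.
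\end{prop}

\begin{proof}
The terms of $\Theta$ of $\xi$-degree at most $K/2$ come from the short families, and symmetry determines the rest. The involution $g\mapsto e/g$ permutes the classes of the central families, and it has at most one fixed point in $\mathcal H$. Therefore, for suitable $a,b,c\in\mathcal H$ with $c^2=e$ whenever $c$ appears,
\begin{align*}
\mathrm{(I)}\quad\Theta&=1-a-c-e/a+e,\\
\mathrm{(II)}\quad\Theta&=1-a-b-e/b-e/a+e,\\
\mathrm{(III)}\quad\Theta&=1-a-b+ab-c+e/(ab)-e/b-e/a+e.
\end{align*}
In type (III) we take $c=ab$ if the short pair is central. By Lemma \ref{lem:generate}, $\mathcal H$ has rank at most $2$, $3$ and $3$ respectively. Its rank is at least $2$, since $M$ has at least two cusps.

Suppose the rank is $3$ in type (III), so that $a,b,c$ are independent. Then $c^2/(ab)$ is not a product of two or more nontrivial elements of the support. Its coefficient in $-\log\Theta$ is therefore $-1$, contrary to Lemma \ref{lem:generate}.

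In type (I), $a$ and $c$ form a basis of $\mathcal H$. The class $\xi_0$ with $\xi_0(a)=\xi_0(c)=1$ lies in the open fibered cone. Its monodromy is flow equivalent to $f$, so it is fully-punctured with two puncture orbits. Its polynomial is $1-3t+t^2$, so it has $K=2$ and $\lambda=\mu^2$. Theorem \ref{thm:Tsang} identifies it.
\end{proof}

Theorem \ref{thm:gap}, apart from sharpness, follows from Theorem \ref{thm:matrix} and Proposition \ref{prop:betti}.

\subsection{The lower bounds}

\begin{proof}[Proof of the inequalities in Theorems \ref{thm:main} and \ref{thm:sharp}]
Suppose $K$ is odd or $b_1(M)\ge3$. The latter holds if there are at least three puncture orbits. If $\lambda^K<16$, then $f$ has type (II). This proves the inequality in Theorem \ref{thm:main}.

In type (II), the equation $P(1/\lambda)=0$ reads
$$\lambda^{K/2}+\lambda^{-K/2}=\lambda^k+\lambda^{-k}+\lambda^l+\lambda^{-l},$$
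where $k=K/2-i$ and $l=K/2-j$. The unique solution $\lambda>1$ increases with $k$ and $l$. If $K$ is odd, then $k,l\ge1/2$. If $K\ge4$ is even, then $(k,l)\ne(0,0)$, since otherwise $P$ is a polynomial in $t^{K/2}$ and $A$ is not Perron-Frobenius. The smallest permitted values of $k,l$ give $m_K$. So $\lambda\ge m_K$ whenever $\lambda^K<16$.

Evaluating at $t=16^{1/K}$ shows that $m_K^K<16$ for $K=2$ and for $K\ge5$, so these cases are complete. The case $K=1$ does not occur, as $\lambda>1$. If $K=3$, then $P=(1\pm t)(1-nt+t^2)$, so $\lambda\ge\mu^2=m_3$.

For $K=4$ we must exclude $2\le\lambda<m_4$. An antipalindromic $P$ has the form $(1-t^2)(1-nt+t^2)$, so $\lambda\ge\mu^2>m_4$. If $P$ is palindromic, then $y=\lambda+1/\lambda$ is a root of a monic integer quadratic whose other root $n-y$ has modulus less than $y$. Here $5/2\le y<(1+\sqrt{17})/2$, so $1\le n\le5$. For these $n$, the number $y(y-n)$ lies in
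$$[3.75,4),\quad[1.25,1.44),\quad[-1.25,-1.12),\quad[-3.75,-3.68),\quad[-6.25,-6.24)$$
respectively. It is never an integer, a contradiction.
\end{proof}

For odd $K$ this proof uses only that $A$ is reciprocal and Perron-Frobenius. Together with the examples below, this gives the statement about matrices made after Theorem \ref{thm:matrix}.

\section{Sharpness of the main theorem}\label{sec:sharp}

All the examples come from the magic manifold, which has three cusps. We use the following facts from \cite{KT11} and \cite[Section 3]{KT13}; see also \cite{KKT13}. In suitable coordinates, each primitive class $(x,y,z)$ with $x,y>\max(0,z)$ is fibered. Its monodromy is fully-punctured, with $K=x+y-z$, and its expansion factor is the largest root of
$$t^{x+y-z}-t^x-t^y-t^{x-z}-t^{y-z}+1.$$
The punctures on the second cusp number $\gcd(y,x+z)$, and each has $y/\gcd(y,x+z)$ prongs.

The class $(k,k+1,0)$ realizes $m_{2k+1}$ for $k\ge1$. The class $(k,k+1,1)$ realizes $m_{2k}$ for $k\ge2$, and $(1,1,0)$ realizes $m_2=2+\sqrt3$. This completes the proof of Theorem \ref{thm:sharp}. Since $m_K\to1$, the defining equations give $m_K^{K/2}+m_K^{-K/2}\to4$. Hence $m_K^K\to(2+\sqrt3)^2$, and Theorem \ref{thm:main} is sharp in both cases.

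The class $(1,2,-2)$ has $K=5$ and polynomial $(t+1)(t^4-2t^3+t^2-2t+1)$. Its second cusp carries a single $2$-pronged puncture. Filling this in gives a fully-punctured map with two puncture orbits, $K=4$ and $L(S,f)=\nu^4$. Every map in the two flows of Theorem \ref{thm:gap} has a polynomial of the form (I), and no quartic of that form has $\nu$ as a root. So this map lies in a third flow, and Theorem \ref{thm:gap}(1) is sharp.

\section{Closed surfaces}\label{sec:closed}

We first record a parity constraint. It applies to types (I) and (III), where $P(1)=-1$.

\begin{lemma}\label{lem:parity}
Let $f$ be fully-punctured with at least two puncture orbits, and suppose $P(1)$ is odd. Then the length $\ell$ of each puncture orbit is odd, and is at most the number of odd coefficients of $P$.
\end{lemma}

\begin{proof}
Take $\mathcal X_I$ to be the given orbit. The real edges form a basis of $H_1(S\cup\mathcal X_I,\mathcal X_I;\mathbb F_2)$, on which $f$ acts by $A$ modulo $2$. This space surjects onto the reduced homology $\tilde H_0(\mathcal X_I;\mathbb F_2)$. So, modulo $2$, $P=(1+t+\dots+t^{\ell-1})R$ for some polynomial $R$. Since $P(1)$ is odd, so are $\ell$ and $R(1)$. Hence $P\equiv1+t+\dots+t^{\ell-1}$ modulo $(2,t^\ell-1)$, which requires at least $\ell$ odd coefficients.
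\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Let $f$ be a pseudo-Anosov map of the closed surface $\Sigma$ of genus $g\ge4$. Put $n=2g-2\ge6$, and suppose $\lambda^n\le2$. There are $s\le2n$ singularities. Removing them gives a fully-punctured map with $K=n+s\le3n$, so $\lambda^K\le8$.

\emph{At least two singular orbits.} The punctured map has type (I). It has two puncture orbits by Proposition \ref{prop:betti}, so $s\le10$ by Lemma \ref{lem:parity}. Then $K\le8n/3$. The bound $\lambda^K\ge\mu^4$ of \cite{HT} gives $\lambda^n\ge\mu^{3/2}>2$.

\emph{One singular orbit, with at least four prongs.} Here $K\le2n$, so $\lambda^K\le4$. This contradicts Theorem \ref{thm:Tsang}.

\emph{One singular orbit, with three prongs.} Here $s=2n$ and $K=3n$. Suppose some nonsingular periodic orbit has length at most $K/4$. Removing it as well gives a map with two puncture orbits and normalized expansion factor at most $2^{15/4}<(2+\sqrt3)^2$. That map has type (I) or (III), and it has a puncture orbit of even length $2n$. This contradicts Lemma \ref{lem:parity}.

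So every periodic orbit $\gamma$ has length $|\gamma|>K/4$. We now argue with Lefschetz numbers, in the manner of \cite{LT11}. Let $\tilde f$ be the lift of $f$ to the orientation double cover that preserves the orientations of the foliations, and let $\iota$ be the deck involution. Let $R(t)=\det(I-t\tilde f_*)$ on the $\iota$-anti-invariant first homology. This polynomial is palindromic of degree $K$, and it vanishes at $1/\lambda$.

For $m<2n$, compare the Lefschetz numbers of $\tilde f^m$ and $\iota\tilde f^m$. Each fixed point of $f^m$ lifts to two fixed points of index $-1$ of the first, or to two of index $1$ of the second. So the trace of $\tilde f_*^m$ on the anti-invariant homology is the number of fixed points of $f^m$. Therefore
$$R(t)\equiv\prod_\gamma(1-t^{|\gamma|})\pmod{t^{2n}}.$$
Put $k=K/2=3n/2$. Only single orbits contribute in degrees at most $k$. We may thus repeat Step 2 of Section \ref{sec:pal}, with orbits in place of cycles. Since $\lambda^k+\lambda^{-k}<4$, we get
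$$R=1-t^i-t^k-t^{K-i}+t^K\qquad\text{with }K/4<i\le k.$$

Let $D(t)=\det(I-tf_*)$ on $H_1(\Sigma)$. It is palindromic of degree $n+2<k$. Every nonsingular fixed point has odd index, so the Lefschetz formula on $\Sigma$ gives
$$D\equiv(1+t^2)R\pmod{(2,t^{2n})}.$$
Comparing coefficients of $t^k$ forces $i=k-2$. The odd coefficients of $D$ can then lie only in degrees $0$, $2$ and $k-2$, and those in degrees $0$ and $2$ are odd. By symmetry, $D$ has odd coefficients in both degrees $n$ and $n+2$, a contradiction.
\end{proof}

\section{Discussion and further questions}\label{sec:questions}

Our results give the lower bound of the golden ratio conjecture only for a restricted class of maps. Suppose a map of the closed surface of genus $g$ has at most $\frac35(g-1)$ singularities, lying in at least two orbits. Then $K\le1.3(2g-2)$ after puncturing. Either $\lambda^{2g-2}\ge\nu^{4/1.3}>\mu^4$, or the punctured map has type (I) and $K\le2g+8$. In both cases $\lambda^{g+4}\ge\mu^2$. When all singularities have three prongs, the conjecture asks for $\lambda^K$ to be at least about $\mu^{12}\approx322$. This is far beyond the range of Theorem \ref{thm:matrix}.

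Some hypothesis on puncture orbits is needed in Theorem \ref{thm:main}, as maps of the once-punctured torus show. With a single orbit, our method must first remove a second one, and this enlarges the matrix.

\begin{quest}
Does $\lambda(f)\ge m_K$ hold for every fully-punctured map when $K$ is odd and sufficiently large?
\end{quest}

For four or more puncture orbits, Theorem \ref{thm:gap}(2) gives $L(S,f)\ge16$. We do not expect this to be sharp.

\begin{quest}
What is the infimum of $L(S,f)$ over fully-punctured maps with at least $q$ puncture orbits, for $q\ge4$?
\end{quest}

\begin{thebibliography}{McM00}

\bibitem[CF69]{CF69} P. Cartier and D. Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math. 85, Springer, 1969.

\bibitem[Hir10]{Hir10} E. Hironaka, \emph{Small dilatation mapping classes coming from the simplest hyperbolic braid}, Algebr. Geom. Topol. 10 (2010).

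\bibitem[HK06]{HK06} E. Hironaka and E. Kin, \emph{A family of pseudo-Anosov braids with small dilatation}, Algebr. Geom. Topol. 6 (2006).

\bibitem[HT25]{HT} E. Hironaka and C. C. Tsang, \emph{Standardly embedded train tracks and pseudo-Anosov maps with minimum expansion factor}, Groups Geom. Dyn. 19 (2025); arXiv:2210.13418.

\bibitem[KKT13]{KKT13} E. Kin, S. Kojima and M. Takasawa, \emph{Minimal dilatations of pseudo-Anosovs generated by the magic 3-manifold and their asymptotic behavior}, Algebr. Geom. Topol. 13 (2013); arXiv:1104.3939.

\bibitem[KT11]{KT11} E. Kin and M. Takasawa, \emph{Pseudo-Anosov braids with small entropy and the magic 3-manifold}, Comm. Anal. Geom. 19 (2011); arXiv:0812.4589.

\bibitem[KT13]{KT13} E. Kin and M. Takasawa, \emph{Pseudo-Anosovs on closed surfaces having small entropy and the Whitehead sister link exterior}, J. Math. Soc. Japan 65 (2013); arXiv:1003.0545.

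\bibitem[LLT24]{LLT} E. Lanneau, L. Liechti and C. C. Tsang, \emph{Minimal stretch factors of orientation-reversing fully-punctured pseudo-Anosov maps}, arXiv:2402.15369.

\bibitem[LT11]{LT11} E. Lanneau and J.-L. Thiffeault, \emph{On the minimum dilatation of pseudo-Anosov homeomorphisms on surfaces of small genus}, Ann. Inst. Fourier 61 (2011).

\bibitem[McM00]{McM00} C. T. McMullen, \emph{Polynomial invariants for fibered 3-manifolds and Teichm\"uller geodesics for foliations}, Ann. Sci. \'Ecole Norm. Sup. (4) 33 (2000), 519--560.

\bibitem[McM15]{McM15} C. T. McMullen, \emph{Entropy and the clique polynomial}, J. Topol. 8 (2015).

\bibitem[Tsa23]{Tsa23} C. C. Tsang, \emph{On the set of normalized dilatations of fully-punctured pseudo-Anosov maps}, arXiv:2306.10245.

\bibitem[TZ24]{TZ} C. C. Tsang and X. Zeng, \emph{Minimum dilatations of pseudo-Anosov braids}, arXiv:2412.01648.

\end{thebibliography}

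\end{document}
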